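\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lie}{\mathscr{L}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Four-manifolds with K\"ahler-type curvature]{A rigidity theorem for four-manifolds with K\"ahler-type curvature, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

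\begin{document}
\begin{abstract}
We prove that if the curvature tensor of a closed almost Hermitian four-manifold has the symmetries of a K\"ahler curvature tensor, then the almost complex structure is parallel wherever the Ricci tensor is nonzero. This proves a conjecture of Addison--Dr\u{a}ghici--Lejmi for real-analytic metrics. We disprove the conjecture for smooth metrics, by examples with arbitrary finitely presented fundamental group. We also show that a closed Hermitian surface with $J$-invariant Ricci tensor is conformally K\"ahler, which rules out the case left open by Apostolov--Gauduchon.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The curvature tensor of a K\"ahler manifold commutes with its complex structure. This is the first of the curvature identities studied by Gray \cite{Gray}, and it is an old question how far it goes towards characterizing K\"ahler metrics. It does characterize them among almost K\"ahler manifolds, by Goldberg \cite{Goldberg}, and among closed Hermitian surfaces, by Vaisman \cite{Vaisman}. In higher dimensions there are closed non-K\"ahler examples even with integrable complex structure \cite{Gray,YZ}; the flat ones were recently classified by Wang--Yau--Zheng \cite{WYZ}. We answer the question for closed four-manifolds, assuming neither that the structure is symplectic nor that it is integrable.

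An {\bf almost Hermitian manifold} is a tuple $(X,\omega,J,g)$ in which $J$ is a $g$-orthogonal almost complex structure and $\omega=g(J-,-)$. We take $X$ to be connected and oriented by $J$, and all structures to be smooth. The manifold has {\bf K\"ahler-type curvature} if the curvature $R$ of the Levi-Civita connection $\nabla$ satisfies
\begin{equation}\label{eq:G1}
R(Y,Z)\circ J=J\circ R(Y,Z)\qquad\text{for all }Y,Z.
\end{equation}
In dimension four, \eqref{eq:G1} says that the curvature of the bundle $\Lambda^+$ of self-dual forms annihilates $\omega$. It therefore holds for every $J$ when $\Lambda^+$ is flat, that is, when $\Ric_g=0$ and $W^+=0$. Addison, Dr\u{a}ghici and Lejmi call these examples {\bf basic} and proposed that there are no other closed non-K\"ahler ones.

\begin{conjecture*}[{\cite[\S5]{ADL}}]
A closed almost Hermitian four-manifold with K\"ahler-type curvature is K\"ahler or basic.
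\end{conjecture*}

They confirmed this under several additional hypotheses, for instance for Einstein metrics. Our main theorem requires no additional hypothesis.

\begin{theorem}\label{thm:main}
Let $(X,\omega,J,g)$ be a closed almost Hermitian four-manifold with K\"ahler-type curvature. Then $\nabla J=0$ at every point where $\Ric_g\neq0$.
\end{theorem}

At a point where $\Ric_g=0$, condition \eqref{eq:G1} is equivalent to $W^+=0$ and does not involve $J$. So Theorem~\ref{thm:main} describes the class exactly: a closed almost Hermitian four-manifold has K\"ahler-type curvature if and only if it is K\"ahler on $\{\Ric_g\neq0\}$ and $W^+$ vanishes on $\{\Ric_g=0\}$.

The proof loosely resembles that of the almost K\"ahler splitting theorem of Nguyen--Ning--Pusey-Nazzaro \cite{NNP}. Given a parallel vector field $V$, they make up for the absence of $\nabla J=0$ by showing that $\iota_V\omega$ is harmonic, and they conclude from the sign of the Ricci term in the Bochner formula. We have neither a parallel vector field nor a curvature bound, but \eqref{eq:G1} provides a substitute for each. The vector field $V$ dual to $d\omega$ preserves the Ricci form. Moreover, on the set where the theorem would fail, $\Ric_g$ is semidefinite of rank two. There we show that $\iota_V\omega$, divided by the scalar curvature, is harmonic along the leaves of $\ker\Ric_g$. The Bochner formula itself is then replaced by a first-order identity with a positive curvature term.

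The closest earlier theorem we know is due to Florit--Ziller \cite{FZ}: a complete manifold of finite volume whose curvature tensor has conullity at most two is locally a product near each nonflat point. Our use of volume-preserving flows follows theirs. In our setting $W^-$ is unconstrained, and the leaves need not be flat or totally geodesic.

\subsection{Automatic integrability}
Theorem~\ref{thm:main} shows that the conjecture can fail only if the Ricci tensor vanishes on a nonempty open set without vanishing identically.

\begin{corollary}[Automatic integrability]\label{cor:analytic}
Let $(X,\omega,J,g)$ be a closed almost Hermitian four-manifold with K\"ahler-type curvature.
\begin{itemize}
\item If $\Ric_g\neq0$ on a dense set, then $(X,\omega,J,g)$ is K\"ahler.
\item If $g$ is real-analytic, then $(X,\omega,J,g)$ is K\"ahler or basic.
\end{itemize}
\end{corollary}

For smooth metrics the conjecture is false as stated, since one may alter $J$ inside a flat region of a K\"ahler surface. One could still hope that $X$ always carries some K\"ahler or basic structure. This fails as well.

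\begin{theorem}\label{thm:groups}
Every finitely presented group is the fundamental group of a closed almost Hermitian four-manifold with K\"ahler-type curvature which is neither K\"ahler nor basic.
\end{theorem}

\begin{remark}
Take the free group of rank three. The resulting manifold has odd first Betti number, so it admits no K\"ahler metric. Its fundamental group is not virtually abelian, so by Cheeger--Gromoll \cite{CG} it admits no Ricci-flat metric either.
\end{remark}

\subsection{Hermitian surfaces with $J$-invariant Ricci tensor}
Condition \eqref{eq:G1} implies that the Ricci tensor is {\bf $J$-invariant}, meaning $\Ric_g(J-,J-)=\Ric_g$. Apostolov--Gauduchon \cite{AG} described the closed Hermitian surfaces with this weaker property when $b_1$ is even. For odd $b_1$ only partial results were available; see Mu\v{s}karov \cite{Muskarov} and \cite[\S1]{ADL}, as well as Madani--Moroianu--Pilca \cite{MMP} for locally conformally K\"ahler Einstein metrics. A separate argument with the same vector field $V$ shows that this case does not occur.

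\begin{theorem}\label{thm:hermitian}
Let $(X,\omega,J,g)$ be a closed Hermitian surface with $J$-invariant Ricci tensor. Then $g$ is globally conformal to a K\"ahler metric on $(X,J)$. In particular, $b_1(X)$ is even.
\end{theorem}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the structure equations and a lemma on flows. Section~\ref{sec:rigidity} contains the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:analytic} and Theorem~\ref{thm:groups} are proved in Section~\ref{sec:integrability}, and Theorem~\ref{thm:hermitian} in Section~\ref{sec:hermitian}.

\section{Some four-dimensional preliminaries}\label{sec:prelim}

In this section $(X,\omega,J,g)$ is an almost Hermitian four-manifold with volume form $\vol=\omega^2/2$. The material is standard; we follow \cite[\S2]{ADL} for the structure equations.

\subsection{The structure equations}
Complete $\omega_1=\omega$ to a local frame $\omega_i=g(J_i-,-)$ of $\Lambda^+$, where the $J_i$ are orthogonal almost complex structures with $J_1J_2=-J_2J_1=J_3$. There are $1$-forms $a,b,c$ such that
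\begin{equation}\label{eq:connection}
\begin{aligned}
\nabla\omega_1&=a\otimes\omega_2+b\otimes\omega_3,\\
\nabla\omega_2&=-a\otimes\omega_1+c\otimes\omega_3,\\
\nabla\omega_3&=-b\otimes\omega_1-c\otimes\omega_2.
\end{aligned}
\end{equation}
Replacing $\otimes$ by $\wedge$ gives the forms $d\omega_i$. The $2$-forms
\[
\Phi:=a\wedge b,\qquad \rho:=-dc-a\wedge b
\]
do not depend on the frame, and $\rho$ is the image of $\omega$ under the curvature operator \cite[\S2.2]{ADL}.

Assume now that \eqref{eq:G1} holds. Differentiating the first line of \eqref{eq:connection} turns this condition into
\begin{equation}\label{eq:dadb}
da=c\wedge b,\qquad db=a\wedge c.
\end{equation}
The only remaining component of the curvature of $\Lambda^+$ is $\rho$. Since $R$ has all the algebraic symmetries of a K\"ahler curvature tensor, $\rho=\Ric_g(J-,-)$ and $\rho$ is $J$-invariant. Writing $k$ for half of the scalar curvature, we thus have
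\begin{equation}\label{eq:rhoomega}
\rho\wedge\omega=k\,\vol,\qquad \rho\wedge\omega_2=\rho\wedge\omega_3=0.
\end{equation}
Equations \eqref{eq:dadb} and their exterior derivatives give
\begin{equation}\label{eq:bianchi}
d\Phi=0,\qquad d\rho=0,\qquad \rho\wedge a=\rho\wedge b=0.
\end{equation}

\subsection{The vector field dual to $d\omega$}
For a $1$-form $\xi$, put $H_i\xi:=-J_i\xi^\sharp$. Then $\iota_{H_i\xi}\,\omega_i=\xi$, and since $\vol=\omega_i^2/2$,
\begin{equation}\label{eq:H}
\iota_{H_i\xi}\,\vol=\xi\wedge\omega_i,\qquad JH_2\xi=H_3\xi.
\end{equation}
Define a smooth vector field $V$ on all of $X$ by $\iota_V\vol=d\omega$. In a local frame,
\[
V=H_2a+H_3b,\qquad JV=H_3a-H_2b.
\]
Clearly $\dv V=0$. Under \eqref{eq:G1}, equations \eqref{eq:connection} and \eqref{eq:dadb} yield
\begin{equation}\label{eq:divJV}
\dv(JV)\,\vol=d(a\wedge\omega_3-b\wedge\omega_2)=2\,\Phi\wedge\omega,
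\end{equation}
because the four terms containing $c$ cancel in pairs.

\subsection{Volume-preserving flows}
We will have to integrate by parts on an open set whose boundary we do not control. The next lemma allows this.

\begin{lemma}\label{lem:flow}
Let $Y$ be a complete divergence-free vector field on a Riemannian manifold $N$ of finite volume. If $u\in C^\infty(N)$ and $Yu$ is bounded, then $\int_NYu\,\vol=0$.
\end{lemma}

\begin{proof}
Let $\psi_t$ be the flow of $Y$ and put $u_m=m\arctan(u/m)$. As $u_m$ is bounded and $\psi_t$ preserves volume, $\int_N t^{-1}(u_m\circ\psi_t-u_m)\,\vol=0$. The integrand is bounded by $\sup|Yu|$. Apply dominated convergence, first as $t\to0$ and then as $m\to\infty$.
\end{proof}

\section{Rigidity on the support of the Ricci tensor}\label{sec:rigidity}

We turn to Theorem~\ref{thm:main}. Let $X$ be closed with K\"ahler-type curvature, and consider the open sets
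\[
P:=\{\rho\neq0\},\qquad U:=P\cap\{\nabla\omega\neq0\}.
\]
We must show that $U$ is empty.

\begin{lemma}\label{lem:foliation}
On $U$, the function $k$ has no zeros and $\K:=\ker\rho$ is an integrable $J$-invariant field of $2$-planes. The forms $a,b$ vanish on $\K$, and $V,JV$ are tangent to $\K$. On all of $X$,
\[
\Lie_V\rho=\Lie_{JV}\rho=0.
\]
\end{lemma}

\begin{proof}
At a point of $U$ one of $a,b$ is nonzero, so $\rho$ is decomposable by \eqref{eq:bianchi}. Its kernel is a $2$-plane, which is $J$-invariant because $\rho$ is. In an orthonormal frame $e_1$, $e_2=Je_1$, $e_3$, $e_4=Je_3$ with $e_1\in\K$, we have $\rho=k\,e^3\wedge e^4$, and so $k\neq0$. Integrability follows from $d\rho=0$.

Contracting $\rho\wedge a=\rho\wedge b=0$ with a vector in $\K$ shows that $a$ and $b$ vanish on $\K$. Since $J_2$ and $J_3$ interchange $\K$ and $\K^\perp$, both $V$ and $JV$ lie in $\K$. At a point outside $U$, either $\rho=0$ or $V=0$. Hence $\iota_V\rho=\iota_{JV}\rho=0$ everywhere, and Cartan's formula gives the last claim.
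\end{proof}

For a vector field $Y$ on $U$ tangent to $\K$, set
\[
\alpha_Y:=k^{-1}\iota_Y\omega.
\]
By \eqref{eq:rhoomega} we have $\iota_Y\vol=\rho\wedge\alpha_Y$. Thus, for any function $f$,
\begin{equation}\label{eq:leafwise}
\rho\wedge d\alpha_Y=(\dv Y)\,\vol,\qquad \rho\wedge df\wedge\alpha_Y=(Yf)\,\vol.
\end{equation}
In particular, $\alpha_Y$ is closed along the leaves of $\K$ exactly when $\dv Y=0$. The Hodge star of a leaf sends $\alpha_Y$ to $\alpha_{JY}$, so $\alpha_Y$ is coclosed along the leaves exactly when $\dv(JY)=0$.

\begin{lemma}\label{lem:harmonic}
The form $\Phi$ vanishes on $P$. Consequently $\dv V=\dv(JV)=0$ on $U$, and $\alpha_V$ is closed and coclosed on every leaf of $\K$.
\end{lemma}

\begin{proof}
On $U$, the form $\Phi=a\wedge b$ annihilates $\K$ and is therefore a multiple of $\rho$. On $P\setminus U$ it vanishes. Hence $\Phi=h\rho$ on $P$, where $h=\langle\Phi,\rho\rangle/|\rho|^2$ is smooth and $\{h\neq0\}\subset U$.

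Let $\psi_t$ be the flow of $JV$ on the closed manifold $X$. It preserves $\rho$, and hence $P$. On $P$ it also preserves $\Phi$, since $d\Phi=0$ and $\iota_{JV}\Phi=0$ there. So $h$ is constant along orbits in $P$. An orbit on which $h\neq0$ stays in $U$, where $k$ has no zeros. It follows that the open sets
\[
P_\pm:=\{x\in P\mid \pm h(x)k(x)>0\}
\]
are invariant under $\psi_t$. By \eqref{eq:divJV} and \eqref{eq:rhoomega},
\[
0=\frac{d}{dt}\Big|_{t=0}\Vol\bigl(\psi_t(P_\pm)\bigr)=\int_{P_\pm}\dv(JV)\,\vol=2\int_{P_\pm}hk\,\vol.
\]
Both sets are therefore empty, and $h=0$. The remaining assertions follow from \eqref{eq:divJV} and \eqref{eq:leafwise}.
\end{proof}

By Lemma~\ref{lem:harmonic}, the map $\nabla\omega\colon TX\to\Lambda^+$ has rank one on $U$. We choose $\omega_2$ to span its image. This determines $(\omega_2,\omega_3)$ up to a common sign, so the frame is globally defined on a double cover $\widehat U$ of $U$. We use the same letters for objects on $U$ and their lifts. In this frame $b=0$ and $a$ has no zeros, and \eqref{eq:dadb} becomes $da=0$ and $a\wedge c=0$. Hence there is a smooth function $\lambda$ on $\widehat U$ with
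\begin{equation}\label{eq:lambda}
c=\lambda a,\qquad \rho=-dc=a\wedge d\lambda.
\end{equation}
Moreover $|V|=|a|>0$, so $U=P\cap\{V\neq0\}$. This set is invariant under the flows of $V$ and $JV$. Thus \emph{$V$ and $JV$ are complete divergence-free vector fields on $\widehat U$, which has finite volume.}

By \eqref{eq:lambda}, $d\lambda$ vanishes on $\K$. With $Ja:=(Ja^\sharp)^\flat$, we may therefore write
\[
d\lambda=p\,a+q\,Ja,\qquad \tau:=p+iq.
\]
Comparing $\rho=q\,a\wedge Ja$ with $\rho=k\,e^3\wedge e^4$ gives
\begin{equation}\label{eq:q}
q=\frac{k}{|a|^2}\neq0,\qquad |\tau|^2=\frac{|d\lambda|^2}{|a|^2}.
\end{equation}
So $\tau$ takes values in $\C\setminus\R$, and the principal branch $\log\tau=\log|\tau|+i\arg\tau$ is smooth on $\widehat U$. The following identity is our substitute for the Bochner formula.

\begin{lemma}\label{lem:bochner}
On $\widehat U$ we have
\begin{equation}\label{eq:bochner}
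V(\arg\tau)+(JV)(\log|\tau|)=\frac{k^2}{|d\lambda|^2}.
\end{equation}
Both terms on the left are bounded.
\end{lemma}

\begin{proof}
Let $Z:=H_2(d\lambda)$, so that $JZ=H_3(d\lambda)$. From \eqref{eq:H}, \eqref{eq:connection}, \eqref{eq:lambda} and \eqref{eq:rhoomega},
\begin{align*}
(\dv Z)\,\vol&=-d\lambda\wedge d\omega_2=-\rho\wedge\omega+\lambda\,\rho\wedge\omega_3=-k\,\vol,\\
\dv(JZ)\,\vol&=-d\lambda\wedge d\omega_3=-\lambda\,\rho\wedge\omega_2=0.
\end{align*}
Since $V=-J_2a^\sharp$ and $JV=-J_3a^\sharp$, we have $Z=pV-qJV$ and $JZ=qV+pJV$. Equivalently,
\[
\alpha_Z+i\alpha_{JZ}=\tau\,(\alpha_V+i\alpha_{JV}).
\]
By Lemma~\ref{lem:harmonic}, the form $\alpha_V+i\alpha_{JV}$ is closed along the leaves. Applying $\rho\wedge d$ to both sides and using \eqref{eq:leafwise}, we obtain
\[
(V+iJV)\,\tau=-k.
\]
Divide by $\tau$ and take imaginary parts. The right side becomes $kq/|\tau|^2$, which equals $k^2/|d\lambda|^2$ by \eqref{eq:q}. This proves \eqref{eq:bochner}.

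For the bound, let $Y$ be $V$ or $JV$. Let $g^*$ be the metric on $1$-forms, extended complex bilinearly. As $Y$ is smooth on the closed manifold $X$, there is a constant $C$ with $|(\Lie_Yg^*)(\zeta,\zeta)|\leq C|\zeta|^2$ for every complex covector $\zeta$. Take
\[
\zeta:=d\lambda-\tau a=q\,(Ja-ia).
\]
Then
\[
g^*(\zeta,\zeta)=0,\qquad g^*(a,\zeta)=-iq|a|^2,\qquad |\zeta|^2=2q^2|a|^2.
\]
The forms $a$ and $d\lambda$ are closed and annihilate $Y$, so $\Lie_Y\zeta=-(Y\tau)\,a$. Differentiating $g^*(\zeta,\zeta)=0$ along $Y$ gives
\[
(\Lie_Yg^*)(\zeta,\zeta)=2\,(Y\tau)\,g^*(a,\zeta).
\]
Therefore $|Y\tau|\leq C|q|\leq C|\tau|$, that is, $|Y\log\tau|\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:flow} on $\widehat U$, once to $V$ and $\arg\tau$, and once to $JV$ and $\log|\tau|$. By Lemma~\ref{lem:bochner},
\[
\int_{\widehat U}\frac{k^2}{|d\lambda|^2}\,\vol=0.
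\]
The integrand is strictly positive by Lemma~\ref{lem:foliation}. Hence $\widehat U$ is empty, and so is $U$.
\end{proof}

\begin{remark}
Closedness cannot be weakened to completeness, even for real-analytic metrics. Consider the metric on $\R^4$ with orthonormal coframe
\[
e^1=\cosh u\,dx,\qquad e^2=du-v\,dx,\qquad e^3=dv+u\,dx,\qquad e^4=dt.
\]
It is the product of a line with one of Sekigawa's three-manifolds \cite{Sekigawa}. It is complete, since it dominates the Euclidean metric $dx^2+|d(e^{ix}(u+iv))|^2+dt^2$. Up to skew-symmetry, its only nonzero connection forms are $\theta^1_2=\sinh u\,dx$ and $\theta^3_2=dx$, so its only nonzero curvature form is $d\theta^1_2=-e^1\wedge e^2$. Thus $\omega=e^1\wedge e^2+e^3\wedge e^4$ has K\"ahler-type curvature, and $\Ric_g$ has no zeros. Yet $e_4$ is parallel and $Je_4=-e_3$ is not.
\end{remark}

\section{Automatic integrability}\label{sec:integrability}
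We now decide the conjecture in both the real-analytic and the smooth category.

\subsection{Real-analytic metrics}

\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
If $\{\Ric_g\neq0\}$ is dense, then $\nabla J=0$ on $X$ by Theorem~\ref{thm:main} and continuity. If $g$ is real-analytic, then this set is either dense or empty. In the second case $\rho=0$, so $\Lambda^+$ is flat and the structure is basic.
\end{proof}

\subsection{Smooth metrics}
Condition \eqref{eq:G1} holds as soon as every point has a neighborhood on which $J$ is parallel or $g$ is flat. We may therefore glue K\"ahler pieces along flat regions and rotate $J$ inside those regions, much as in Gromov's graph manifolds \cite{Gromov}. Topologically, the construction below is that of Gompf \cite{Gompf}. It uses the following standard half of the Kummer construction.

\begin{lemma}\label{lem:cap}
Let $T^3$ be a flat torus, and give $T^3\times\R$ a parallel orthogonal complex structure. There is a simply connected K\"ahler surface $E$ which, outside a compact set, is holomorphically isometric to $T^3\times(-\infty,-1)$.
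\end{lemma}

\begin{proof}
The holomorphic isometry $(x,t)\mapsto(-x,-t)$ has eight fixed points, all in $\{t=0\}$. Let $E$ be the minimal resolution of the quotient. Near each exceptional curve use an Eguchi--Hanson metric. As its parameter tends to zero, its K\"ahler potential converges smoothly to the flat one on a fixed small annulus. Interpolating between the potentials on that annulus therefore gives the required K\"ahler metric.

The group $\Z^3\rtimes\{\pm1\}$ acting on $\R^4$ is generated by elements with fixed points, so the quotient is simply connected \cite{Armstrong}. The resolution replaces cones over $\mathbb{RP}^3$ by disc bundles over $S^2$. By van Kampen's theorem this does not change the fundamental group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $G$ be finitely presented. We first find a closed oriented surface $\Sigma$ and simple closed curves $\gamma_1,\dots,\gamma_m$ in general position, with $m\geq1$, such that
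\[
G\cong\pi_1(\Sigma)/\langle\!\langle\gamma_1,\dots,\gamma_m\rangle\!\rangle;
\]
compare \cite{ABKP}. Killing one standard generator on each handle of a surface leaves a free group, so such a presentation exists with immersed curves. At each self-crossing, add a handle, pass one strand over it, and add the two standard generators of that handle to the list. This removes the self-crossing and does not change the quotient.

Choose a metric on $\Sigma$ in which each $\gamma_j$ is the core of a flat cylinder. To obtain one, make the curves coordinate axes of a Euclidean chart near each intersection point, join these charts by flat strips along the curves, and extend to the rest of $\Sigma$. Arrange also that the metric is flat near a point $x_0\notin\bigcup\gamma_j$. Give $X_0=\Sigma\times S^1\times S^1$ the product K\"ahler structure. For distinct points $t_1,\dots,t_m\in S^1$, the tori
\[
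L_0=\{x_0\}\times S^1\times S^1,\qquad L_j=\gamma_j\times S^1\times\{t_j\}\quad(1\leq j\leq m)
\]
have disjoint neighborhoods isometric to the flat products $L_j\times\{z\in\C\mid|z|<4\delta\}$, for some $\delta>0$.

On each such neighborhood $\Lambda^+$ is trivialized by parallel sections. The parallel orthogonal complex structures inducing the given orientation thus form a $2$-sphere. This sphere contains $J$, as well as a structure $I_j$ which is a product of complex structures on $L_j$ and on the disc. Modify the neighborhood as follows.
\begin{itemize}
\item On $2\delta\leq|z|\leq3\delta$, keep the flat metric. Let the almost complex structure move from $I_j$ to $J$ along a path in the $2$-sphere, parametrized by $|z|$ and constant near its ends.
\item On $0<|z|\leq2\delta$, use $I_j$. Replace $|dz|^2$ by a conformal metric which equals $|dz|^2$ near $|z|=2\delta$ and $\delta^2|dz|^2/|z|^2$ for $|z|\leq\delta$.
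\end{itemize}
The first region is flat and the second is K\"ahler. We have thus given $X_0\setminus\bigcup L_j$ a structure with K\"ahler-type curvature and with $m+1$ flat K\"ahler ends of the form $T^3\times(0,\infty)$. Truncate each end, and glue in the corresponding truncated surface of Lemma~\ref{lem:cap} by a translation of $T^3\times\R$. The result is a closed almost Hermitian four-manifold $X$ with K\"ahler-type curvature.

For $j\geq1$ the torus $L_j$ is Lagrangian in $X_0$, so $I_j\neq J$ and the new structure is not parallel. The modified punctured discs are not flat, so $X$ is not Ricci-flat. Finally, each cap is simply connected, so attaching it kills the meridian of $L_j$ and the image of $\pi_1(L_j)$. Van Kampen's theorem gives
\[
\pi_1(X)\cong\pi_1(X_0)/\langle\!\langle\pi_1(L_0),\dots,\pi_1(L_m)\rangle\!\rangle\cong G.\qedhere
\]
\end{proof}

\begin{remark}
There are also counterexamples with nonnegative sectional curvature. Let $D$ be a nonnegatively curved disc with a flat cylindrical collar and boundary of length $2\pi$. Glue two copies of the K\"ahler manifold $D\times S^1\times S^1$ by exchanging $\partial D$ with the first circle factor, and rotate $J$ in the flat neck as above. This gives a structure with K\"ahler-type curvature on $S^3\times S^1$. Its universal cover contains a line but has no factor $\C$. Hence $d\omega=0$ cannot be replaced by \eqref{eq:G1} in the splitting theorem of \cite{NNP}.
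\end{remark}

\section{Hermitian surfaces with $J$-invariant Ricci tensor}\label{sec:hermitian}
In this section $J$ is integrable, and \eqref{eq:G1} is no longer assumed. We start from the following result.

\begin{theorem}[Apostolov--Gauduchon \cite{AG}]\label{thm:AG}
A closed Hermitian surface with $J$-invariant Ricci tensor is locally conformally K\"ahler.
\end{theorem}

Let $(X,\omega,J,g)$ be such a surface. On its universal cover there is a function $\phi>0$ for which $\widehat g=\phi^2g$ is K\"ahler, with K\"ahler form $\widehat\omega=\phi^2\omega$. Each deck transformation $\sigma$ satisfies $\sigma^*\phi=c_\sigma\phi$ for a constant $c_\sigma>0$. The closed form $\vartheta=d\log\phi$ descends to $X$, and Theorem~\ref{thm:hermitian} asserts that it is exact.

\subsection{The Killing field and its zeros}
The conformal change formula reads
\[
\Ric_g=\Ric_{\widehat g}+2\phi^{-1}\widehat\nabla d\phi+f\,\widehat g
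\]
for some function $f$. Hence the Hessian $\widehat\nabla d\phi$ is $J$-invariant. As in \cite{AG}, this means that $K:=J\widehat\nabla\phi$ is a Killing field of $\widehat g$. It equals $V/(2\phi)$ and satisfies
\[
\iota_K\widehat\omega=-d\phi,\qquad K\phi=0.
\]
The next lemma uses the familiar connectedness argument for moment maps \cite{Atiyah,McDuff}.

\begin{lemma}\label{lem:saddles}
If $\vartheta$ is not exact, then it has finitely many zeros, and all critical points of $\phi$ are nondegenerate of index two.
\end{lemma}

\begin{proof}
The zero set of the nontrivial Killing field $K$ is a union of submanifolds whose tangent spaces are the kernels of $\widehat\nabla K$. So $\phi$ is a Morse--Bott function, and its indices and coindices are even because its Hessian is $J$-invariant. In dimension four, a critical component is therefore a local minimum, a local maximum, or an isolated point of index two. It suffices to exclude the first two types.

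Let $S\subset X$ be the zero set of $\vartheta$. The class $[\vartheta]\neq0$ lies in the kernel of $H^1(X;\R)\to H^1(S;\R)$. This kernel is a rational subspace, and its elements are represented by closed forms vanishing near $S$. Adding a small form of this kind, we obtain a closed form $\vartheta'$ with nonzero rational class which equals $\vartheta$ near $S$ and has no other zeros. On a connected infinite cyclic cover $X'$ of $X$ we then have $\vartheta'=dF$. The function $F$ is proper, Morse--Bott with even indices and coindices, and unbounded in both directions.

Suppose that $F$ has a local minimum along a critical component at level $m$. For small $\epsilon>0$, a small neighborhood of that component is a connected component of $\{F\leq m+\epsilon\}$. It is not the only one, since $F$ is unbounded below. As the level rises, the sublevel set changes up to homotopy by attaching disc bundles of even rank. Their boundaries are connected or empty, so distinct components never merge. This contradicts the connectedness of $X'$. The same argument for $-F$ excludes local maxima.
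\end{proof}

\subsection{A localization formula for the volume}
We finish by computing the volume of $g$ from the zeros of $K$, following the method of Bott \cite{Bott} and Duistermaat--Heckman \cite{DH}. Although $K$ does not descend to $X$, the primitive that it produces does.

\begin{proof}[Proof of Theorem~\ref{thm:hermitian}]
Suppose that $\vartheta$ is not exact. Away from the zeros of $K$, define
\[
\beta:=\frac{\widehat g(K,-)}{\widehat g(K,K)},\qquad
\Theta:=-\frac23\,\phi^{-3}\beta\wedge\widehat\omega-\frac13\,\phi^{-2}\beta\wedge d\beta.
\]
A deck transformation $\sigma$ multiplies $\phi$, $\beta$ and $\widehat\omega$ by $c_\sigma$, $c_\sigma$ and $c_\sigma^2$ respectively. Hence $\Theta$ descends to the complement of the zeros of $\vartheta$ in $X$.

We have $\beta(K)=1$ and $\Lie_K\beta=0$, so $\iota_Kd\beta=0$. Also $\Lie_K\Theta=0$. Therefore
\begin{align*}
\iota_Kd\Theta=-d\iota_K\Theta
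&=d\Bigl(\frac23\,\phi^{-3}(\widehat\omega+\beta\wedge d\phi)+\frac13\,\phi^{-2}d\beta\Bigr)\\
&=-2\phi^{-4}d\phi\wedge\widehat\omega
=\iota_K\bigl(\phi^{-4}\widehat\omega^2\bigr).
\end{align*}
Contraction with a nonzero vector is injective on $4$-forms, so $d\Theta=\phi^{-4}\widehat\omega^2=2\,\vol$.

Let $x_1,\dots,x_l$ be the zeros of $\vartheta$, where $l\geq0$, and fix a lift of each. In suitable unitary normal coordinates $z_j=|z_j|e^{is_j}$ for $\widehat g$ at such a lift, the linear part of $K$ is $w_1\partial_{s_1}+w_2\partial_{s_2}$. Here $w_1,w_2$ are the two double eigenvalues of the Hessian of $\phi$, and $w_1w_2<0$ by Lemma~\ref{lem:saddles}. Let $S_r$ be the coordinate sphere of radius $r$, oriented as the boundary of its ball. After rescaling $S_r$ to the unit sphere, $\beta$ converges smoothly as $r\to0$ to
\[
\beta_0=\frac{u}{w_1}\,ds_1+\frac{1-u}{w_2}\,ds_2,\qquad u=\frac{w_1^2|z_1|^2}{w_1^2|z_1|^2+w_2^2|z_2|^2}.
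\]
The function $u$ increases from $0$ to $1$ with $|z_1|$, and so $\int_{S^3}\beta_0\wedge d\beta_0=4\pi^2/(w_1w_2)$. The first term of $\Theta$ contributes $O(r^2)$ to $\int_{S_r}\Theta$. Removing these balls from $X$, applying Stokes' theorem and letting $r\to0$, we find
\[
2\Vol(X,g)=\frac{4\pi^2}{3}\sum_{j=1}^{l}\frac{1}{\phi^2w_1w_2}\Big|_{x_j}\leq0.
\]
This is impossible. Hence $\vartheta$ is exact, and the K\"ahler metric $\widehat g$ descends to $X$.
\end{proof}

\end{document}
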